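\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\MM}{\textsf{Maximal Matching}}
\newcommand{\one}{\mathbf{1}}

\title{Streaming Maximal Matching with Bounded Deletions per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \MM{} in graph streams whose deletions are restricted vertex by vertex. Khanna, Konrad and Dark showed that, with $K$ deletions in total, the single-pass space complexity on $n$-vertex graphs is $\tilde\Theta(nK)$ for deterministic and $\tilde\Theta(n\sqrt K)$ for randomized algorithms. We show that the space needed to withstand $d$ deletions at \emph{one} vertex suffices to withstand $d$ deletions at \emph{every} vertex: a deterministic algorithm with space $\tilde O(nd)$ outputs a maximal matching whenever no vertex has lost more than $d$ edges. In particular, a deterministic semi-streaming algorithm can tolerate the deletion of an entire perfect matching. For such streams, the earlier bounds are $\tilde O(n^{3/2})$ with randomization and the trivial $O(n^2)$ without.

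\smallskip

We then determine the space complexity, up to poly-logarithmic factors, under \emph{every} symmetric and monotone promise on how many edges the vertices lose. It is $\tilde\Theta(n\Delta)$ for deterministic and $\tilde\Theta(nh)$ for randomized algorithms, where $\Delta$ is the largest degree and $h$ is the largest $h$-index that the promise allows the graph of lost edges to have. A bound on the total number of deletions is one special case.

\smallskip

Our algorithms rest on an extremal result: every graph of average degree $d\cdot\poly\log n$ contains a subgraph that still has a perfect matching after any $d$ edges are removed at each vertex. We run the greedy matching algorithm with these subgraphs in place of single edges.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and keeps only a small summary of it. For graph problems, the size of that summary can depend heavily on whether edges may be deleted.

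\smallskip
\noindent\textbf{Graph Streams.} In an \emph{insertion-only} stream \cite{fkmsz}, the edges of an $n$-vertex graph arrive one at a time. In an \emph{insertion-deletion} stream \cite{agm}, they may also be removed again. An algorithm with space $\tilde O(n)$ is called a \emph{semi-streaming} algorithm. \MM{} separates the two models as far as possible. Without deletions, \textsc{Greedy} solves it with $O(n\log n)$ bits. With deletions, $\Omega(n^2)$ bits are required, as shown by Dark and Konrad \cite{dk} following \cite{akly,k15}.

\smallskip
\noindent\textbf{Bounded-deletion Graph Streams.} Khanna, Konrad and Dark \cite{kkd} asked how the complexity moves between these extremes. For streams with at most $K$ deletions, they proved tight bounds of $\tilde\Theta(n\sqrt K)$ for randomized and $\tilde\Theta(nK)$ for deterministic algorithms. Semi-streaming space therefore buys only $\poly\log n$ deletions. Moreover, $n$ deletions, which is a constant number per vertex on average, already force a deterministic algorithm to store the whole graph.

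Their hard instances, however, concentrate all deletions in one place: on a single vertex in the deterministic case, and on $O(\sqrt K)$ vertices in the randomized case. This leaves open what makes deletions expensive. Is it their number, or their concentration? The simplest unresolved case is a stream in which each vertex loses at most one edge.

\smallskip
\noindent\textbf{Degree Promises.} The \emph{loss graph} $D$ of a stream consists of the edges that were inserted at some point and are absent at the end. We consider all promises on the degrees of $D$. A \emph{degree promise} is a non-empty set $P$ of vectors in $\{0,1,\dots,n-1\}^V$ that is closed under permuting coordinates and under decreasing them. A stream \emph{obeys} $P$ if the degree vector of its loss graph lies in $P$. Bounding the sum of the degrees gives a budget on the number of lost edges. Bounding their maximum gives a budget for each vertex.

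Budgets per vertex were studied for fault-tolerant spanners by Bodwin, Haeupler and Parter \cite{bhp}. Counting only the edges that are missing at the end follows the work of Chao et al.\ \cite{ccmw} on spanning forests. Maximal matchings under independent random edge failures are studied in \cite{stoch}; the losses here are adversarial.

\subsection{Our Results}
Our main result is that deletions spread over all vertices cost no more than deletions at a single vertex.

\begin{theorem}\label{thm:det}
For every $d\ge1$, there is a deterministic single-pass algorithm that uses $O(nd\log^4 n+n\log^7 n)$ bits on every insertion-deletion stream and outputs a maximal matching whenever the loss graph has maximum degree at most $d$.
\end{theorem}

With space $\tilde O(nd)$, the algorithms of \cite{kkd} tolerate $d$ deletions deterministically and $d^2$ deletions with randomization. Theorem~\ref{thm:det} tolerates up to $nd/2$ lost edges. Edges that are deleted and later restored are free. The algorithm can be queried after any prefix of the stream that satisfies the promise, and the stream may depend on its earlier answers.

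With randomization, a few vertices may in addition lose any number of edges. The \emph{$h$-index} of a graph is the largest $h$ such that at least $h$ vertices have degree at least $h$.

\begin{theorem}\label{thm:rand}
For every $h\ge1$, there is a randomized single-pass algorithm that uses $O(nh\log^6 n+n\log^7 n)$ bits and, on every insertion-deletion stream whose loss graph has $h$-index at most $h$, outputs a maximal matching with high probability.
\end{theorem}

These two algorithms are optimal under every degree promise. Let $\Delta(P)$ and $h(P)$ be the largest maximum degree and the largest $h$-index among the graphs whose degree vector lies in $P$.

\begin{theorem}\label{thm:class}
Let $P$ be any degree promise with $\Delta(P)\ge1$. The single-pass space complexity of \MM{} on streams that obey $P$ is
\[
\tilde\Theta\big(n\cdot\Delta(P)\big)\ \text{ for deterministic algorithms,}\qquad
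\tilde\Theta\big(n\cdot h(P)\big)\ \text{ for randomized algorithms.}
\]
The hidden factors are poly-logarithmic in $n$ and do not depend on $P$.
\end{theorem}

The largest $h$-index of a graph with $K$ edges is $\Theta(\sqrt K)$, so Theorem~\ref{thm:class} contains both bounds of \cite{kkd}. The following table gives some instances, with poly-logarithmic factors omitted and all entries capped at $n^2$.

\begin{center}
\begin{tabular}{l|c|c}
Promise on the loss graph & Deterministic & Randomized\\ \hline
at most $K$ edges \cite{kkd} & $nK$ & $n\sqrt K$\\
a matching & $n$ & $n$\\
maximum degree at most $d$ & $nd$ & $nd$\\
all but $h\ge 1$ vertices have degree at most $h$ & $n^2$ & $nh$\\
degree vector has $\ell_p$-norm at most $B$ ($p\ge1$, $B\ge2$) & $nB$ & $nB^{p/(p+1)}$
\end{tabular}
\end{center}

\subsection{Techniques}
\subparagraph{Deterministic Algorithm.}
\textsc{Greedy} may ignore all edges at a vertex once it knows that this vertex will be matched. A deletion destroys that knowledge. The hierarchical matching of \cite{kkd} keeps many greedy matchings, so that one of them is hardly damaged. This fails if every vertex may lose an edge: $n/2$ deletions can remove $\Omega(n/t)$ edges from each of $t$ large matchings, and their repair structure spends $\tilde O(n)$ space per removed edge.

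We instead commit to a set of vertices without committing to a matching on it. Call a non-empty graph $H$ \emph{$d$-resilient} if $H-F$ has a perfect matching for every edge set $F$ of maximum degree at most $d$. This is local resilience in the sense of Sudakov and Vu \cite{sv}. Once we have stored a $d$-resilient subgraph, we know that its vertices can be matched to one another whatever is deleted, so we can ignore all other edges at these vertices. We buffer the remaining edges until they contain another such subgraph. The space bound then follows from an extremal statement.

\begin{theorem}\label{thm:res}
There is an absolute constant $C$ such that the following holds for all $n\ge3$ and $d\ge1$. Let $T=\lceil C(d\log^3 n+\log^6 n)\rceil$. Every $n$-vertex graph with at least $nT/2$ edges contains a $d$-resilient subgraph of maximum degree at most $T$.
\end{theorem}

The linear dependence on $d$ is necessary, since a $d$-resilient graph has minimum degree greater than $d$.

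\subparagraph{Finding a Resilient Subgraph.}
The matching in $H-F$ must be exactly perfect. A single unmatched vertex may have an ignored edge to another unmatched vertex. Neither regularity nor expansion alone gives this guarantee. A regular graph may have a sparse cut across which one deletion violates Hall's condition, and a bipartite expander may have sides of different sizes. We need both properties at once, and the relative error in the degrees must be \emph{smaller} than the expansion. Cutting a regular graph along sparse cuts does not achieve this, since the cuts themselves create degree errors of that order or larger.

We therefore find an expander first and regularize it afterwards. We keep each vertex with probability proportional to its degree, and we weight each remaining edge inversely to the product of the two probabilities. Every vertex then has expected weighted degree exactly $1$, and both sides have the same expected size. Matrix concentration shows that the spectral gap survives. Degree-dependent random deletions were used to regularize graphs by Chakraborti, Janzer, Methuku and Montgomery \cite{cjmm1,cjmm2}, and nearly regular expanders were used by Letzter, Methuku and Sudakov \cite{lms} to find nearly spanning structures. Here a single weighted sampling step gives a structure that is exactly spanning and stays so under deletions.

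\subparagraph{Randomized Algorithm.}
If $h$ vertices exceed their budget, resilience still confines the damage to $2h$ unmatched vertices, however many edges were lost. We fix these vertices one by one with the matching repair data structure of \cite{kkd}, whose analysis we include.

\subparagraph{Lower Bounds.}
The lower bounds use the arguments of \cite{dk,kkd}. We give short proofs that keep track of the shape of the loss graph, which is a star in the deterministic case and a subgraph of a biclique in the randomized case. What is new in Theorem~\ref{thm:class} is that these are the only two obstructions.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the model and lists the standard tools that we use. We prove Theorem~\ref{thm:res} in Section~\ref{sec:res}. The deterministic and randomized algorithms follow in Sections~\ref{sec:det} and~\ref{sec:rand}. Section~\ref{sec:lb} contains the lower bounds and the proof of Theorem~\ref{thm:class}, and Section~\ref{sec:concl} discusses what remains open.

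\section{Preliminaries}\label{sec:prelim}
\subparagraph{Notation.} We write $[k]=\{1,\dots,k\}$, and $\log$ has base $2$. For a vertex set $U$, $e(U)$ is the number of edges inside $U$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the spectral norm of a matrix. We write $\one$ for the all-ones vector, $\one_X$ for the indicator vector of $X$, and $J$ for the all-ones matrix.

\subparagraph{Streams.} The vertex set $V$ and the promise are known in advance. An insertion adds an absent edge and a deletion removes a present one, so the graph is always simple. The final graph is $G=(V,E)$. If $E^+$ is the set of edges that were ever inserted, then the loss graph is $D=(V,E^+\setminus E)$. For randomized algorithms, the stream is fixed independently of the random bits, and the required success probability is $2/3$. We measure space in bits and do not restrict running time.

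\subparagraph{Tools.} Besides the scalar Chernoff bound, Fano's inequality and the chain rule for mutual information, we use the following results.

\begin{fact}[Cheeger's inequality, see \cite{chung}]\label{fact:cheeger}
Suppose that a graph has no isolated vertices and that every cut $(S,\bar S)$ has at least $\phi\cdot\min\{\sum_{v\in S}\deg(v),\sum_{v\in\bar S}\deg(v)\}$ edges. Then the matrix with entry $1/\sqrt{\deg(u)\deg(v)}$ for each edge $uv$, and $0$ elsewhere, has second largest eigenvalue at most $1-\phi^2/2$.
\end{fact}

\begin{fact}[Matrix Chernoff bound \cite{tropp}]\label{fact:chernoff}
Let $X_1,X_2,\dots$ be finitely many independent positive semidefinite matrices of dimension at most $n$, with $\|X_i\|\le b$ and $\|\sum_i\Exp X_i\|\le\mu$. For $0<\eta\le1$,
\[
\Pr\Big[\big\|\textstyle\sum_i X_i\big\|>(1+\eta)\mu\Big]\le n\exp\big(-\eta^2\mu/(3b)\big).
\]
\end{fact}

\begin{fact}[Darroch \cite{darroch}]\label{fact:mode}
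If the mean of a sum of independent $\{0,1\}$-valued random variables is an integer, then it is a most likely value of the sum.
\end{fact}

\begin{fact}[$\ell_0$-sampling \cite{jst}]\label{fact:l0}
For every vertex $v$, there is a sketch of $O(\log^3 n)$ bits that processes an insertion-deletion stream and, if $v$ is not isolated in $G$, returns a uniformly random neighbor of $v$, up to an error of $n^{-12}$ in total variation distance.
\end{fact}

\section{Resilient Subgraphs}\label{sec:res}
In this section, we prove Theorem~\ref{thm:res}. We write $L=\log n$ and $\gamma=1/(128L^2)$.

\subsection{Finding an Expander}
The first lemma combines the nested matchings of Pyber \cite{pyber} with a density maximization in the style of Koml\'os and Szemer\'edi \cite{ks}.

\begin{lemma}\label{lem:exp}
Every $n$-vertex graph with at least $nT/2$ edges contains a non-empty bipartite subgraph $H_0$ with the following properties, for some $r$ with $T/(4L)\le r\le T$.
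\begin{enumerate}
\item All degrees of $H_0$ lie between $r/8$ and $r$.
\item Every set $S$ of at most half of the vertices of $H_0$ is left by at least $r|S|/(8L)$ edges of $H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bipartite subgraph with at least $nT/4$ edges, and repeatedly remove vertices of degree less than $T/4$. This leaves a non-empty bipartite graph $G_0$ of minimum degree at least $\delta=\lceil T/4\rceil$. Name its sides $A_0,B_0$ so that $|A_0|\ge|B_0|$.

We construct edge-disjoint matchings $M_1,\dots,M_\delta$. Before step $t$, we have a graph $G_{t-1}$ with sides $|A_{t-1}|\ge|B_{t-1}|$ in which each vertex of $A_{t-1}$ has degree at least $\delta-t+1\ge1$. Let $A_t\subseteq A_{t-1}$ be a minimal non-empty set whose neighborhood $B_t$ in $G_{t-1}$ satisfies $|B_t|\le|A_t|$. By minimality, each non-empty proper subset of $A_t$ has more neighbors than elements. Together with $B_t\neq\varnothing$, this gives $|B_t|=|A_t|$. By Hall's theorem, there is a perfect matching $M_t$ between $A_t$ and $B_t$. Put $G_t=G_{t-1}[A_t\cup B_t]-M_t$. Each vertex of $A_t$ loses exactly one edge, so the construction can continue.

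Since $1\le|A_t|\le n/2$, the number $\lfloor\log|A_t|\rfloor$ takes at most $L$ values. One value is thus taken by $r\ge\delta/L$ indices, and $r\le\delta\le T$. Let $t$ be the first of these indices, and let $G'$ be the union of the corresponding matchings. The graph $G'$ has $2|A_t|$ vertices and maximum degree at most $r$. It has at least $r|A_t|/2$ edges, that is, at least $r/4$ edges per vertex.

Let $f(s)=s(L+\log s)$. Choose a non-empty vertex set $U$ of $G'$ that maximizes $\lambda=e(U)/f(|U|)$, and let $H_0=G'[U]$ and $u=|U|$. As $f(s)\le2Ls$ for $s\le n$, we have $\lambda\ge r/(8L)$. By the choice of $U$, every $v\in U$ satisfies
\[
\deg_{H_0}(v)=e(U)-e(U\setminus\{v\})\ge\lambda\big(f(u)-f(u-1)\big)\ge\lambda L\ge r/8 .
\]
Likewise, for $S\subseteq U$ with $1\le|S|=s\le u/2$, the number of edges between $S$ and $U\setminus S$ is at least
\[
\lambda\big(f(u)-f(s)-f(u-s)\big)=\lambda\Big(s\log\frac us+(u-s)\log\frac u{u-s}\Big)\ge\lambda s\ge\frac{rs}{8L}. \qedhere
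\]
\end{proof}

\subsection{A Spectral Condition for Resilience}
A nearly doubly stochastic matrix with a spectral gap satisfies Hall's condition with room to spare.

\begin{lemma}\label{lem:hall}
Let $s\ge2$ and let $W$ be a non-negative $s\times s$ matrix. Suppose that its entries are at most $w$, that its row and column sums lie in $[1-\eta,1+\eta]$, and that $\|W-cJ\|\le1-g$ for some real $c$. If
\[
dw+3\eta<g/3,
\]
then the bipartite graph formed by the non-zero entries of $W$ is $d$-resilient.
\end{lemma}

\begin{proof}
Suppose that removing an edge set $F$ of maximum degree at most $d$ leaves no perfect matching. By Hall's theorem, there are non-empty sets $X$ of rows and $Y$ of columns, with $|X|+|Y|=s+1$, such that all edges between them lie in $F$. Transposing if necessary, we may assume that $k=|X|\le(s+1)/2$. Since $k$ is an integer and $s\ge2$, we have $\beta=k/s\le2/3$.

There are $k-1$ columns outside $Y$. Add one more column to them to obtain a set $Z$ of size $k$. Each row of $X$ has weight at most $dw$ in $Y$, so $\one_X^{\top}W\one_Z\ge(1-\eta-dw)k$. For $x=\one_X-\beta\one$ and $z=\one_Z-\beta\one$, it follows that
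\[
x^{\top}Wz\ \ge\ (1-\eta-dw)k-2\beta(1+\eta)k+\beta^2(1-\eta)s\ \ge\ (1-\beta-dw-3\eta)k .
\]
On the other hand, $x$ is orthogonal to $\one$ and $\|x\|^2=\|z\|^2=(1-\beta)k$. Hence
\[
x^{\top}Wz=x^{\top}(W-cJ)z\le(1-g)(1-\beta)k .
\]
The two bounds give $dw+3\eta\ge g(1-\beta)\ge g/3$, a contradiction.
\end{proof}

\subsection{Regularization by Sampling}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $H_0$ and $r$ be given by Lemma~\ref{lem:exp}, and let $A,B$ be the sides of $H_0$. All degrees below refer to $H_0$. Put $\eta=\gamma/20$. Since $r\ge C(dL^2+L^5)/4$, a large enough $C$ ensures that
\begin{equation}\label{eq:r}
\frac{64d}{r}\le\frac\gamma8\qquad\text{and}\qquad\exp\Big(-\frac{\eta^2r}{3072}\Big)\le n^{-4}.
\end{equation}

\noindent\textbf{The matrix of $H_0$.} Let $q_v=\deg(v)/r\in[1/8,1]$. Counting the edges from both sides gives
\[
Q:=\sum_{u\in A}q_u=\sum_{v\in B}q_v .
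\]
Let $N$ be the $A\times B$ matrix with $N_{uv}=1/\sqrt{\deg(u)\deg(v)}=1/(r\sqrt{q_uq_v})$ for edges $uv$, and $0$ elsewhere. The unit vectors $a=(\sqrt{q_u/Q})_{u\in A}$ and $b=(\sqrt{q_v/Q})_{v\in B}$ satisfy $Nb=a$ and $N^{\top}a=b$. Put
\[
R=N-ab^{\top}=(I-aa^{\top})N=N(I-bb^{\top}).
\]
By Lemma~\ref{lem:exp}, Fact~\ref{fact:cheeger} applies to $H_0$ with $\phi=1/(8L)$. The positive eigenvalues of the matrix in that fact are the non-zero singular values of $N$, the largest being $1$. Therefore $\|R\|\le1-\gamma$.

Every row and every column of $N$ has squared norm at most $8/r$. The two product formulas for $R$ show that its columns and rows are orthogonal projections of those of $N$, so they obey the same bound.

\smallskip
\noindent\textbf{Sampling.} Keep each vertex $v$ independently with probability $q_v$, and let $\xi_v$ indicate that it is kept. Let $\Xi_A$ and $\Xi_B$ be the diagonal matrices with entries $\xi_v/\sqrt{q_v}$ for $v\in A$ and $v\in B$, and let $W=\Xi_AN\Xi_B$. For each edge $uv$,
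\[
W_{uv}=\frac{\xi_u\xi_v}{r\,q_uq_v}\le\frac{64}r .
\]
We show that the following three events occur together with positive probability.

\begin{enumerate}
\item \emph{For every vertex $u$ of $H_0$, the sum $\sigma_u=\sum_{v:\,uv\in H_0}\xi_v/(rq_uq_v)$ lies in $[1-\eta,1+\eta]$.}

The terms of $\sigma_u$ are independent and lie in $[0,64/r]$, and $\Exp\sigma_u=\deg(u)/(rq_u)=1$. By the Chernoff bound and \eqref{eq:r}, this event fails with probability at most $2n\exp(-\eta^2r/192)\le2n^{-3}$.

\item \emph{$\|\Xi_AR\Xi_B\|\le1-\gamma+\eta$.}

Let $R_v$ be the columns of $R$, and let $R'=R\Xi_B$. Then $R'R'^{\top}=\sum_{v\in B}(\xi_v/q_v)R_vR_v^{\top}$. This sum has mean $RR^{\top}$, and its terms have norm at most $64/r$. Apply Fact~\ref{fact:chernoff} with $\mu=(1-\gamma)^2\ge1/2$. Except with probability $n^{-3}$, we get $\|R'\|^2\le(1+\eta)(1-\gamma)^2$.

Fix such an outcome on $B$. The rows $R'_u$ of $R'$, written as column vectors, have squared norm at most $64/r$. The sum $(\Xi_AR')^{\top}(\Xi_AR')=\sum_{u\in A}(\xi_u/q_u)R'_uR_u'^{\top}$ has mean $R'^{\top}R'$, and its terms have norm at most $512/r$. Apply Fact~\ref{fact:chernoff} with $\mu=(1+\eta)(1-\gamma)^2\ge1/2$. Except with probability $n\exp(-\eta^2r/3072)\le n^{-3}$, we get $\|\Xi_AR'\|\le(1+\eta)(1-\gamma)\le1-\gamma+\eta$.

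\item \emph{Equally many vertices are kept in $A$ and in $B$.}

This event says that $\sum_{u\in A}\xi_u+\sum_{v\in B}(1-\xi_v)$ equals $|B|$, which is its mean. The sum takes at most $n+1$ values. By Fact~\ref{fact:mode}, the event has probability at least $1/(n+1)$.
\end{enumerate}

Since $4n^{-3}<1/(n+1)$ for $n\ge3$, some outcome satisfies all three events. Let $H$ be the subgraph of $H_0$ induced by the kept vertices of this outcome, and let $s$ be the size of each side. The first event and the bound $64/r\le1/8$ imply that $s\ge2$.

\smallskip
\noindent\textbf{Resilience.} Restrict $W$ to the kept rows and columns. Its non-zero entries are the edges of $H$, and its row and column sums are the numbers $\sigma_u$. The vectors $\Xi_Aa$ and $\Xi_Bb$ equal $1/\sqrt Q$ on all kept vertices. Thus $W-J/Q$ is the restriction of $\Xi_AR\Xi_B$, and its norm is at most $1-g$ for $g=\gamma-\eta=0.95\gamma$. With $w=64/r$, inequality \eqref{eq:r} gives
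\[
dw+3\eta\le0.125\gamma+0.15\gamma<g/3 .
\]
By Lemma~\ref{lem:hall}, $H$ is $d$-resilient. Its maximum degree is at most $r\le T$.
\end{proof}

\section{A Deterministic $\tilde O(nd)$ Space Algorithm for \MM}\label{sec:det}
\subsection{Description of the Algorithm}
Algorithm~\ref{alg:greedy} maintains a family $\mathcal H$ of vertex-disjoint $d$-resilient graphs, which we call \emph{pieces}. A vertex is \emph{covered} if it belongs to a piece. Edges between uncovered vertices are kept in a buffer $\mathcal B$. An edge is \emph{stored} if it lies in a piece or in the buffer.

A deletion never removes a stored edge. It only changes a bit that records whether the edge is present. Pieces are chosen without regard to these bits, and may therefore contain absent edges.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\REQUIRE Insertion-deletion stream, integer $d\ge1$; $T$ as in Theorem~\ref{thm:res}
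\STATE $\mathcal H\gets\varnothing$, $\mathcal B\gets\varnothing$
\FOR{each update, of an edge $e$}
  \IF{$e$ is stored}
    \STATE Update the bit of $e$
  \ELSIF{the update is an insertion and both endpoints of $e$ are uncovered}
    \STATE Add $e$ to $\mathcal B$ and mark it as present
    \IF{$|\mathcal B|\ge nT/2$}
      \STATE Find a $d$-resilient subgraph $H$ of $(V,\mathcal B)$ of maximum degree at most $T$ \label{line:find}
      \STATE Add $H$ to $\mathcal H$, and remove from $\mathcal B$ all edges with an endpoint in $H$
    \ENDIF
  \ENDIF
\ENDFOR
\STATE Let $M$ be the union of maximum matchings of the pieces, using present edges only \label{line:M}
\STATE Greedily add present edges of $\mathcal B$ to $M$ \label{line:extend}
\RETURN $M$
\end{algorithmic}
\caption{\textsf{Resilient-Greedy}($d$)}\label{alg:greedy}
\end{algorithm}

\subsection{Analysis}
The following properties hold on every stream, whether or not it satisfies a promise.

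\begin{lemma}\label{lem:inv}
At all times, Algorithm~\ref{alg:greedy} stores $O(nT)$ edges, and:
\begin{enumerate}
\item the pieces are vertex-disjoint;
\item every stored edge has been inserted at some point, and its bit is correct;
\item every present edge with two uncovered endpoints is in $\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgraph in Line~\ref{line:find} exists by Theorem~\ref{thm:res}. It has no isolated vertices, and all buffer edges join uncovered vertices. It is therefore disjoint from the earlier pieces. The pieces have maximum degree at most $T$, so together they have at most $nT/2$ edges. Creating a piece removes at least one edge from the buffer, so $|\mathcal B|\le\lceil nT/2\rceil$.

An edge becomes stored only when it is inserted, and its bit is updated for as long as it is stored. Finally, covered vertices stay covered. If both endpoints of an edge are uncovered now, then the edge entered $\mathcal B$ at its first insertion and has never been removed.
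\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\textbf{Space Complexity.} By Lemma~\ref{lem:inv}, the stored edges take $O(nT\log n)=O(nd\log^4n+n\log^7n)$ bits. Line~\ref{line:find} runs within the same bound by exhaustive search: enumerate the subgraphs $H$ of the buffer and their edge sets $F$ of maximum degree at most $d$, and test $H-F$ for a perfect matching.

\smallskip
\noindent\textbf{Correctness.} The absent edges of a piece belong to the loss graph, so they have maximum degree at most $d$. As the piece is $d$-resilient, its present edges contain a perfect matching. Hence Line~\ref{line:M} matches every covered vertex.

Suppose that an edge of $G$ has both endpoints unmatched in the output. Both are then uncovered, so the edge is in $\mathcal B$ by Lemma~\ref{lem:inv}. Line~\ref{line:extend} would have added it, a contradiction.
\end{proof}

Running the algorithm on the edges of a fixed graph $G$ also gives a fault-tolerant sparsifier. This is a subgraph $G'$ with $\tilde O(nd)$ edges such that, for every $F$ of maximum degree at most $d$, the graph $G'-F$ contains a maximal matching of $G-F$. Its size is optimal up to poly-logarithmic factors. In a disjoint union of copies of $K_{d+1,d+1}$, any edge can be isolated by such an $F$, so all edges must be kept.

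\section{A Randomized $\tilde O(nh)$ Space Algorithm for \MM}\label{sec:rand}
In this section, $n$ is sufficiently large and $h\le n$.

\subsection{Description of the Algorithm}
We run \textsf{Resilient-Greedy}($h$) up to Line~\ref{line:M}. In parallel, we maintain the degree of every vertex and $2h$ independent copies of the repair structure of \cite{kkd}, in the following form.

Let $\ell=\lceil\log n\rceil$. For $k=0,\dots,\ell$, let $V_k$ contain each vertex with probability $2^{-k}$, with all choices independent. In particular, $V_0=V$. Let
\[
b_k=\min\{n,\ 2^{k+1}\lceil6\ln n\rceil\}.
\]
For each $v\in V_k$, we keep $\lceil16b_k\ln n\rceil$ independent $\ell_0$-samplers for the neighbors of $v$. Let $\Lambda_k(v)$ be the set of vertices that they return.

After the stream, we call a vertex \emph{known} once we have recovered its whole neighborhood. A vertex is \emph{bad} if it is covered, unmatched in $M$, and not known. While there is a bad vertex $u$, we run Algorithm~\ref{alg:repair} on $u$ with an unused copy of the repair structure. At the end, we greedily add to $M$ the present edges of $\mathcal B$ and the edges at known vertices, and we output the result.

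\begin{algorithm}[h]
\begin{algorithmic}[1]
\REQUIRE Unmatched vertex $u$, unused copy of the repair structure
\FOR{$k=0,\dots,\ell$}
  \IF{$\deg_G(u)\le b_k$}
    \STATE Mark $u$ as known, with neighborhood $\Lambda_k(u)$, and \textbf{stop}
  \ELSIF{some $v\in\Lambda_k(u)$ is unmatched}
    \STATE Add $uv$ to $M$ and \textbf{stop}
  \ELSE
    \STATE Pick $v\in\Lambda_k(u)$ whose mate $u'$ lies in $V_{k+1}$; fail if there is none \label{line:pick}
    \STATE Replace $u'v$ by $uv$ in $M$, and set $u\gets u'$
  \ENDIF
\ENDFOR
\end{algorithmic}
\caption{\textsf{Repair}($u$), following \cite{kkd}}\label{alg:repair}
\end{algorithm}

\subsection{Analysis}
The loss graph may have $\Theta(nh)$ edges. The next lemma shows that few repairs are needed nevertheless.

\begin{lemma}\label{lem:damage}
If the loss graph $D$ has $h$-index at most $h$, then Line~\ref{line:M} of \textsf{Resilient-Greedy}($h$) leaves at most $2h$ covered vertices unmatched.
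\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of degree greater than $h$ in $D$. Then $|S|\le h$. The edges of $D$ that avoid $S$ form a graph $F$ of maximum degree at most $h$. Each piece $H$ therefore has a perfect matching in $H-F$. The union of these matchings is a matching, and each of its absent edges has an endpoint in $S$. Removing these at most $h$ edges leaves a matching of present edges inside the pieces that misses at most $2h$ covered vertices. The matching of Line~\ref{line:M} is at least as large.
\end{proof}

For the analysis, imagine that the samplers of every level are run for every vertex, so that the sets $\Lambda_k(v)$ are independent of the sets $V_k$.

\begin{lemma}\label{lem:lists}
With probability $1-O(n^{-3})$, every set $\Lambda_k(v)$ in every copy consists of neighbors of $v$ and has at least $\min\{b_k,\deg_G(v)\}$ elements.
\end{lemma}

\begin{proof}
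Split the neighborhood of $v$ as evenly as possible into $\min\{b_k,\deg_G(v)\}$ classes. Each class contains at least a $1/(2b_k)$ fraction of the neighbors. Uniform samples thus miss a given class with probability at most $(1-\frac1{2b_k})^{16b_k\ln n}\le n^{-8}$. Adding up over the classes and including the errors of Fact~\ref{fact:l0}, one set fails with probability $O(n^{-7})$. There are $2h(\ell+1)n\le n^4$ sets.
\end{proof}

\begin{lemma}\label{lem:repair}
Fix sampler outcomes as in Lemma~\ref{lem:lists}, and fix the history before a call of \textsf{Repair} on a bad vertex. With probability at least $1-\ell n^{-6}$, the call succeeds and decreases the number of bad vertices.
\end{lemma}

\begin{proof}
At the start of iteration $k$, the current vertex $u$ is unmatched and lies in $V_k$, so $\Lambda_k(u)$ is available. Both $u$ and the current matching are determined by $V_0,\dots,V_k$, and are thus independent of $V_{k+1}$.

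Suppose that Line~\ref{line:pick} is reached. Then $b_k<\deg_G(u)<n$, so $b_k=2^{k+1}\lceil6\ln n\rceil$. The vertices of $\Lambda_k(u)$ have at least $b_k$ distinct mates. None of them lies in $V_{k+1}$ with probability at most $(1-2^{-k-1})^{b_k}\le n^{-6}$. As $b_\ell=n$, the loop stops in iteration $\ell$ at the latest.

When the call stops, its starting vertex is matched or known. So is every vertex that lost its mate during the call, since that vertex became the current vertex. No other vertex becomes unmatched.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
\textbf{Space Complexity.} \textsf{Resilient-Greedy}($h$) uses $O(nh\log^4n+n\log^7n)$ bits. By the Chernoff bound, $|V_k|\le2^{1-k}n+30\ln n$ holds for all $k$ and all copies, except with probability $O(n^{-3})$. We abort if this fails. Otherwise, each copy has $\sum_k|V_k|b_k=O(n\log^2n)$. It therefore holds $O(n\log^3n)$ samplers, which take $O(n\log^6n)$ bits. There are $2h$ copies.

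\smallskip
\noindent\textbf{Correctness.} By Lemma~\ref{lem:damage}, there are at most $2h$ bad vertices initially. By Lemmas~\ref{lem:lists} and~\ref{lem:repair}, with probability $1-O(n^{-3})$ none remains after at most $2h$ calls.

Suppose that an edge of $G$ has both endpoints unmatched in the output. If both are uncovered, then the edge is in $\mathcal B$ by Lemma~\ref{lem:inv}. If one is covered, then that endpoint is known, because it is not bad. In either case, the final greedy step would have added the edge, a contradiction.
\end{proof}

\section{Space Lower Bounds for \MM}\label{sec:lb}
In both lower bounds, the stream first inserts a graph and then deletes some of its edges.

\subsection{Deterministic Algorithms}
The following is the compression argument of \cite{kkd}.

\begin{lemma}\label{lem:lbdet}
Let $1\le d\le n/5$. A deterministic algorithm that is correct whenever the loss graph is a star with at most $d$ edges uses $\Omega(nd)$ bits.
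\end{lemma}

\begin{proof}
Take $s=\lfloor n/(5d)\rfloor$ disjoint blocks, each with $d$ left and $4d$ right vertices. Join every left vertex to an independent, uniformly random set of $2d$ right vertices of its block, and insert this graph.

If at most $d$ edges are deleted at a left vertex $a$, then $a$ keeps at least $d$ neighbors. Its block has only $d-1$ other left vertices, so every maximal matching matches $a$. Starting from the memory state after the insertions, we can thus ask for a matching, delete the edge that it uses at $a$, and repeat. This reveals $d+1$ edges at $a$. Restarting from the same state, we do this for every left vertex.

A random $2d$-subset of a $4d$-set contains $d+1$ given elements with probability at most $2^{-(d+1)}$. Each memory state therefore occurs with probability at most $2^{-(d+1)ds}$, and $(d+1)ds=\Omega(nd)$.
\end{proof}

\subsection{Randomized Algorithms}
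The next proof uses the instance of Dark and Konrad \cite{dk} in disjoint blocks, as in \cite{kkd}.

\begin{lemma}\label{lem:lbrand}
Let $20\le k\le n/2$. An algorithm that is correct with probability at least $2/3$ whenever the loss graph is contained in a copy of $K_{k,k}$ uses $\Omega(nk)$ bits.
\end{lemma}

\begin{proof}
Rounding $k$ down, assume that $k=20q$ for an integer $q$, and let $s=\lfloor n/(2k)\rfloor$. Let $X$ be a uniformly random binary array indexed by $[s]\times[k]\times[k]$. We view it as the biadjacency matrices of $s$ disjoint bipartite blocks. In each block, the rows and the columns are assigned to vertices by independent uniformly random permutations. Let $\Pi$ denote these permutations together with the random bits of the algorithm. Insert the edges in the order of their vertex labels, and let $Z$ be the resulting memory state.

Fix a block $i\in[s]$ and a position $(x,y)\in[q]^2$. We show how to guess $X_{i,x,y}$ from $Z$, $\Pi$, and the entries of $X$ that come lexicographically after $(i,x,y)$. The \emph{window} consists of the positions of block $i$ with row at least $x$ and column at least $y$. The \emph{diagonal} consists of the positions $(x+t,y+t)$ for $0\le t<19q$. Delete all edges in the window that are off the diagonal, again in the order of their vertex labels. These entries are all available, and the deleted edges lie in one copy of $K_{k,k}$. Guess $1$ if and only if the pair at position $(x,y)$ is in the output.

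Suppose that the output is a maximal matching. If it omits a diagonal edge, then an endpoint of that edge is matched to a row before $x$ or to a column before $y$. There are at most $2q$ such rows and columns. Hence membership in the output differs from membership in the graph for at most $2q$ diagonal pairs.

The labeled graph is uniformly random and independent of the permutations. The stream depends only on this graph, on the set of vertices in the window, and on the \emph{unordered} set of diagonal pairs. Conditioned on these, the pair at $(x,y)$ is uniform among the $19q$ diagonal pairs. The guess is therefore wrong with probability at most $1/3+2/19<0.44$.

By Fano's inequality, the entropy of $X_{i,x,y}$ given $Z$, $\Pi$ and the later entries is less than $0.99$. Apply the chain rule to the entries of $X$ in reverse lexicographic order, and keep only the $sq^2$ terms just considered. This yields
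\[
H(Z)\ \ge\ I(X:Z\mid\Pi)\ \ge\ 0.01\,sq^2=\Omega(nk). \qedhere
\]
\end{proof}

\subsection{All Degree Promises}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The upper bounds are Theorem~\ref{thm:det} with $d=\Delta(P)$ and Theorem~\ref{thm:rand} with $h=h(P)$.

Some graph allowed by $P$ contains a star with $\Delta(P)$ edges. Since $P$ is closed under permuting and decreasing coordinates, it allows every star with at most $\Delta(P)$ edges. Lemma~\ref{lem:lbdet} with $d=\min\{\Delta(P),\lfloor n/5\rfloor\}$ gives the deterministic lower bound.

Some graph allowed by $P$ has $h(P)$ vertices of degree at least $h(P)$. For $k=\lfloor h(P)/2\rfloor$, a permutation of its degree vector dominates that of any copy of $K_{k,k}$. Hence $P$ allows all subgraphs of all such copies. If $h(P)\ge40$, Lemma~\ref{lem:lbrand} gives the randomized lower bound. Otherwise, it suffices to note that $\Omega(n)$ bits are needed even without deletions: if the input is a random subset of $\lfloor n/2\rfloor$ disjoint edges, then its only maximal matching is the whole input.
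\end{proof}

\section{Conclusion}\label{sec:concl}
The cost of deletions for \MM{} is determined by how concentrated they are. Under every degree promise, it is governed by the largest star that can be lost for deterministic algorithms, and by the largest balanced biclique for randomized algorithms. The deterministic statement needs no degree promise at all. By Theorem~\ref{thm:det} and Lemma~\ref{lem:lbdet}, it holds for every family of loss graphs that is closed under relabeling and under taking subgraphs.

We do not obtain the same generality for randomized algorithms. The first open case is a loss graph that is a forest. A forest can have $h$-index $\Theta(\sqrt n)$, so Theorem~\ref{thm:rand} gives only $\tilde O(n^{3/2})$, while Lemma~\ref{lem:lbrand} does not apply. We also do not settle the trade-offs for super-constant approximations to \textsf{Maximum Matching} and \textsf{Minimum Vertex Cover} that \cite{kkd} ask for.

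Finally, our algorithms find their pieces by exhaustive search, and we have not optimized the logarithmic factors. It would be interesting to obtain the same space bounds with small update time, and to determine the least average degree that forces a $d$-resilient subgraph.

\begin{thebibliography}{99}

\bibitem{agm} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{akly} S.~Assadi, S.~Khanna, Y.~Li, and G.~Yaroslavtsev. Maximum matchings in dynamic graph streams and the simultaneous communication model. In \emph{SODA}, 2016.

\bibitem{bhp} G.~Bodwin, B.~Haeupler, and M.~Parter. Fault-tolerant spanners against bounded-degree edge failures: Linearly more faulty, almost for free. In \emph{SODA}, 2024.

\bibitem{cjmm1} D.~Chakraborti, O.~Janzer, A.~Methuku, and R.~Montgomery. Edge-disjoint cycles with the same vertex set. \emph{Advances in Mathematics}, 2025.

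\bibitem{cjmm2} D.~Chakraborti, O.~Janzer, A.~Methuku, and R.~Montgomery. Regular subgraphs at every density. arXiv:2411.11785, 2024.

\bibitem{ccmw} Z.~Chao, J.~Cen, H.~Ma, and H.~Wang. Space-optimal algorithms for spanning forests in dynamic streams at every confidence level: With and without deletion constraints. arXiv:2611.04365, 2026.

\bibitem{chung} F.~R.~K. Chung. \emph{Spectral Graph Theory}. American Mathematical Society, 1997.

\bibitem{dk} J.~Dark and C.~Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. In \emph{CCC}, 2020.

\bibitem{darroch} J.~N. Darroch. On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics}, 35:1317--1321, 1964.

\bibitem{fkmsz} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang. On graph problems in a semi-streaming model. In \emph{ICALP}, 2004.

\bibitem{jst} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

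\bibitem{kkd} S.~Khanna, C.~Konrad, and J.~Dark. Streaming maximal matching with bounded deletions. arXiv preprint, February 2025.

\bibitem{ks} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combinatorics, Probability and Computing}, 5:79--90, 1996.

\bibitem{k15} C.~Konrad. Maximum matching in turnstile streams. In \emph{ESA}, 2015.

\bibitem{lms} S.~Letzter, A.~Methuku, and B.~Sudakov. Nearly Hamilton cycles in sublinear expanders, and applications. arXiv:2503.07147, 2025.

\bibitem{pyber} L.~Pyber. Regular subgraphs of dense graphs. \emph{Combinatorica}, 5:347--349, 1985.

\bibitem{stoch} \emph{Stochastic matchings and maximality}. arXiv:2612.09257, 2026.

\bibitem{sv} B.~Sudakov and V.~H. Vu. Local resilience of graphs. \emph{Random Structures \& Algorithms}, 33:409--433, 2008.

\bibitem{tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12:389--434, 2012.

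\end{thebibliography}

\end{document}
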